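\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newcommand{\mad}{\operatorname{mad}}

\title{\large\bf Multiple list colouring of sparse graphs\\ and of planar graphs of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Raspaud conjectured that a graph of odd girth at least $2k+1$ and maximum average degree less than $2+1/k$ is $(2k+1,k)$-colourable, and Wu and Lu recently confirmed this. We prove the list version, for all parameters at once: such a graph is $(a,b)$-choosable whenever $a/b\ge 2+1/k$. It follows that all planar graphs of girth at least $4k+2$ are $(a,b)$-choosable if and only if $a/b\ge 2+1/k$. Hence the strong fractional choice number of the class of planar graphs of girth at least $g\ge 6$ is exactly $2+4/(g-2)$ when $g\equiv 2\pmod 4$, and is $2+4/g+O(1/g^2)$ in general.
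\end{abstract}

\section{Introduction}

Suppose each vertex $v$ of a graph $G$ has a list $L(v)$ of colours. An \emph{$(L,b)$-colouring} selects a $b$-subset of every list so that adjacent vertices receive disjoint sets. The graph is \emph{$(a,b)$-choosable} if such a colouring exists whenever all lists have size $a$. It is \emph{$(a,b)$-colourable} if one exists when all lists equal $\{1,\dots,a\}$. Erd\H{o}s, Rubin and Taylor \cite{ERT} asked whether $(a,b)$-choosability implies $(am,bm)$-choosability. It does not \cite{DHS}, and the implication can fail by a wide margin \cite{GX,HL}. So a result for one pair $(a,b)$ does not automatically cover other pairs with the same or a larger ratio.

The \emph{strong fractional choice number} $ch_f^*(G)$, introduced by Zhu \cite{Zhu}, takes all pairs into account. It is the infimum of the numbers $r$ such that $G$ is $(a,b)$-choosable whenever $a/b\ge r$. For a class of graphs one takes the supremum over its members. Let $\mathcal P_g$ be the class of planar graphs of girth at least $g$. The problem of determining $ch_f^*(\mathcal P_g)$ was taken up for $g=3$ in \cite{Zhu} and for $g=4$ in \cite{JZ}; see \cite{XZ2,HX} for later bounds. For series-parallel graphs, Li and Zhu solved it for every girth.

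\begin{theorem}[\cite{LZ}]\label{thm-LZ}
For $g\ge3$, the class of series-parallel graphs of girth at least $g$ has strong fractional choice number $2+1/\lfloor (g+1)/4\rfloor$.
\end{theorem}

In particular $ch_f^*(\mathcal P_{4k+2})\ge 2+1/k$. The only general upper bound of this size that we know of requires girth $10k-4$. A planar graph of that girth and of minimum degree at least two has a path of $2k-1$ vertices of degree two \cite{NRS}, and such a path can be coloured last (see \cite{AGT}, or Lemma \ref{lem-path} below).

More is known without lists. Building on work of Jafari, Naserasr \cite{Nas} showed that planar graphs of odd girth at least $4k+3$ map homomorphically to $C_{2k+1}$. Planarity can also be replaced by a bound on $\mad(G)$, the largest average degree of a subgraph of $G$. Chen and Raspaud \cite{CR} conjectured the following statement and proved it for $k=2$. After work on other small values of $k$ (see \cite{Naz}), Wu and Lu proved it in general.

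\begin{theorem}[\cite{WL}]\label{thm-WL}
If $G$ has odd girth at least $2k+1$ and $\mad(G)<2+1/k$, then $G$ is $(2k+1,k)$-colourable.
\end{theorem}

Results of this kind need not survive the passage to lists. For instance, $K_{2,n}$ is bipartite, but it is not $(3b-1,b)$-choosable when $n$ is large. We show that Theorem \ref{thm-WL} does survive, and that Theorem \ref{thm-LZ} extends to all planar graphs when $g\equiv2\pmod4$. Neither theorem is used in the proof.

\begin{theorem}\label{thm-main}
Let $k,a,b$ be positive integers.
\begin{enumerate}
\item If $a/b\ge2+1/k$, then every graph $G$ of odd girth at least $2k+1$ with $\mad(G)<2+1/k$ is $(a,b)$-choosable.
\item All planar graphs of girth at least $4k+2$ are $(a,b)$-choosable if and only if $a/b\ge 2+1/k$.
\end{enumerate}
\end{theorem}

The first part is sharp already without lists. The cycle $C_{2k+1}$ shows that the ratio cannot be lowered, and $C_{2k-1}$ shows that the odd girth cannot be lowered. If two disjoint edges of $K_4$ are replaced by paths of length $2k-1$, the resulting graph has odd girth $2k+1$ and maximum average degree exactly $2+1/k$. It has $4k$ vertices and independence number $2k-1$, so it is not $(2k+1,k)$-colourable.

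The second part gives $ch_f^*(\mathcal P_{4k+2})=2+1/k$ for every $k\ge1$. Since the classes $\mathcal P_g$ are nested, for every $g\ge6$ we obtain
$$2+\frac1{\lfloor (g+1)/4\rfloor}\ \le\ ch_f^*(\mathcal P_g)\ \le\ 2+\frac1{\lfloor (g-2)/4\rfloor}.$$
Thus $ch_f^*(\mathcal P_g)=2+4/g+O(1/g^2)$. We do not determine the exact value when $g\not\equiv2\pmod4$.

\section{Proof of Theorem \ref{thm-main}}

We start from the method that Xu and Zhu \cite{XZ}, following Meng, Puleo and Zhu \cite{MPZ}, applied to $3$-choice critical graphs. One colours the branch vertices first. The paths between them can then be treated independently, and a path is colourable exactly when the \emph{damage} done by the colours at its ends does not exceed its slack. Damage is a sum over single colours, so the choice at a branch vertex becomes a problem about sets.

The graphs in \cite{XZ} have at most two branch vertices. To handle arbitrarily many, we add a Helly-type lemma. It says that if the paths at a branch vertex $v$ are long enough in total, and every two of them admit a common choice at $v$, then all of them do. We may therefore replace $v$ by separate copies of some of the paths through $v$, and this replacement keeps the graph sparse. Sparseness is measured by a potential, in the manner of Kostochka and Yancey \cite{KY}. Extension tests for stars of paths also appear in the non-list setting, for example in \cite{Naz}.

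In this section $a=2b+e$ with $e\ge0$, all lists have size $a$, and \emph{colouring} means $(L,b)$-colouring.

\begin{definition}\label{def-X}
Let $v_0v_1\dots v_\ell$ be a path with $\ell\ge1$, and let $v_0$ be precoloured with a $b$-set $A$. Put
$$X_0=A,\qquad X_i=L(v_i)\setminus X_{i-1},\qquad t_0=0,\qquad t_{i+1}=t_i+|X_i|-b.$$
The \emph{slack} of the path is $t_\ell$, and the \emph{damage} of a $b$-set $S$ placed on $v_\ell$ is $|S\cap X_{\ell-1}|$. Neither quantity involves a list at $v_\ell$.
\end{definition}

The next lemma is the path criterion of \cite{MPZ}, stated for general $a$ and $b$. It is a form of Hall's condition for paths \cite{CGHHJ}. We include the short proof.

\begin{lemma}\label{lem-path}
We have $t_i\ge\lfloor i/2\rfloor e$ for all $i$. The sets $A$ on $v_0$ and $S$ on $v_\ell$ extend to a colouring of the path if and only if $|S\cap X_{\ell-1}|\le t_\ell$.
\end{lemma}

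\begin{proof}
We have $t_0=t_1=0$. Since $L(v_{i+1})\subseteq X_i\cup X_{i+1}$, we also have $t_{i+2}-t_i=|X_i|+|X_{i+1}|-2b\ge e$. This proves the first statement.

The second statement is clear for $\ell=1$. Let $\ell\ge2$. By induction, an extension exists if and only if some $b$-set $S'\subseteq L(v_{\ell-1})\setminus S$ satisfies $|S'\cap X_{\ell-2}|\le t_{\ell-1}$, or equivalently $|S'\cap X_{\ell-1}|\ge b-t_{\ell-1}$. As $|L(v_{\ell-1})\setminus S|\ge b$ and $t_{\ell-1}\ge0$, such a set exists if and only if $|X_{\ell-1}\setminus S|\ge b-t_{\ell-1}$. This inequality is the same as $|S\cap X_{\ell-1}|\le t_\ell$.
\end{proof}

\begin{corollary}\label{cor-demand}
Suppose $v_\ell$ has a list. There are a set $D\subseteq L(v_\ell)$ and an integer $x$ with
$$x\le b-\lfloor \ell/2\rfloor e\qquad\text{and}\qquad |D|-x\ge\lceil \ell/2\rceil e$$
such that the following holds. A $b$-set $S\subseteq L(v_\ell)$ extends, together with $A$, to the path if and only if $|S\cap D|\ge x$.
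\end{corollary}

\begin{proof}
Take $D=X_\ell$ and $x=b-t_\ell$. Then $|D|-x=t_{\ell+1}$ and $S\cap X_{\ell-1}=S\setminus D$, so Lemma \ref{lem-path} applies.
\end{proof}

A short even cycle through a single branch vertex can be handled by a condition of the same shape. The two estimates in the following proof are versions of the two lower bounds on the slack used in \cite{MPZ,XZ}.

\begin{lemma}\label{lem-cycle}
Let $v$ be a vertex of a cycle of length $2p$. There is a $b$-set $D\subseteq L(v)$ such that every $b$-set $S\subseteq L(v)$ with $|S\setminus D|\le pe$ extends from $v$ to a colouring of the cycle.
\end{lemma}

\begin{proof}
Let $v_1\dots v_n$ be the path obtained by deleting $v$, so $n=2p-1$. For a colour $c$, let $U_c=\{v_i: c\in L(v_i)\}$. Let $\alpha_0(c)$ and $\alpha_1(c)$ be the independence numbers of the subgraphs induced by $U_c$ and by $U_c\setminus\{v_1,v_n\}$. Then $\alpha_0(c)-\alpha_1(c)\in\{0,1,2\}$. Call $c$ \emph{heavy} if this difference is $2$, and let $H$ be the set of heavy colours in $L(v)$. For a $b$-set $S\subseteq L(v)$, put
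$$N(S)=\sum_{c\notin S}\alpha_0(c)+\sum_{c\in S}\alpha_1(c).$$

Open the cycle at $v$, and use Definition \ref{def-X} with $A=S$. For a fixed colour $c$, consider the vertices $v_i$, $1\le i\le n$, with $c\in X_i$, omitting $v_n$ if $c\in S$. They are the vertices picked greedily from left to right in $U_c$ when $c\notin S$, and in $U_c\setminus\{v_1,v_n\}$ when $c\in S$. On a path the greedy choice is a maximum independent set. Hence
$$N(S)=\sum_{i=1}^n|X_i|-|S\cap X_n|=nb+t_{n+1}-|S\cap X_n|.$$
By Lemma \ref{lem-path}, $S$ extends if and only if $N(S)\ge nb$.

The $p$ vertices of odd index are independent, so $\sum_c\alpha_0(c)\ge pa$. Therefore
\begin{equation}\label{eq-odd}
N(S)\ge pa-b-|S\cap H|=nb+pe-|S\cap H|.
\end{equation}
The $p-1$ vertices of even index are independent and avoid $v_1$ and $v_n$, so $\sum_c\alpha_1(c)\ge(p-1)a$. Therefore
\begin{equation}\label{eq-even}
N(S)\ge (p-1)a+2|H\setminus S|=nb-b+(p-1)e+2|H\setminus S|.
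\end{equation}

If $|H|\le b+e$, choose $D$ disjoint from $H$. Then $|S\setminus D|\le pe$ gives $|S\cap H|\le pe$, and \eqref{eq-odd} yields $N(S)\ge nb$. Otherwise choose $D$ with $L(v)\setminus D\subseteq H$. Then $|S\setminus D|\le pe$ gives $|H\setminus S|\ge b+e-pe$, and \eqref{eq-even} yields $N(S)\ge nb$.
\end{proof}

We now state the Helly-type lemma. Its proof is postponed to Section \ref{sec-key}.

\begin{lemma}\label{lem-key}
Let $b,e\ge1$ and $\beta\ge0$ be integers, and let $\Omega$ be a set of $\beta+b+e$ colours. Let $D_1,\dots,D_d\subseteq\Omega$, let $x_1,\dots,x_d$ be positive integers, and put $\sigma_i=|D_i|-x_i$. Assume that
\begin{enumerate}
\item[\rm(H1)] $x_i\le\beta$ for every $i$;
\item[\rm(H2)] $|D_i\cap D_j|\ge x_i+x_j-\beta$ whenever $i\ne j$;
\item[\rm(H3)] $x_1+\dots+x_d\le2\beta$;
\item[\rm(H4)] $\sigma_i\ge e$ for every $i$, and $\sum_{i\in I}\sigma_i\ge(|I|-2)b+e$ whenever $|I|\ge3$.
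\end{enumerate}
Then some $S\subseteq\Omega$ with $|S|\le\beta$ satisfies $|S\cap D_i|\ge x_i$ for every $i$.
\end{lemma}

\subsection{Proof of the first part of Theorem \ref{thm-main}}

Here $a/b\ge2+1/k$, which means that $b\le ke$. In particular $e\ge1$. The induction needs a setting that allows some precoloured vertices.

\begin{definition}
A \emph{system} is a multigraph formed by a set $B$ of vertices, called \emph{hubs}, and a family of \emph{threads}. Each thread $P$ has length $\ell(P)\in\{1,\dots,2k-1\}$ and is one of the following:
\begin{itemize}
\item a path joining two distinct hubs;
\item a cycle through exactly one hub (a \emph{closed} thread);
\item a path joining a hub to an \emph{anchor}, that is, a vertex precoloured with a $b$-set (an \emph{anchored} thread).
\end{itemize}
Anchors and inner vertices of threads are not hubs, and each of them belongs to only one thread. Every vertex other than an anchor has a list of size $a$.

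The \emph{cost} of $P$ is $w(P)=2k+1-\ell(P)$. For $Y\subseteq B$, let $w(Y)$ be the total cost of the threads all of whose hubs lie in $Y$. The system is \emph{sparse} if
\begin{enumerate}
\item[\rm(C1)] it has no odd cycle of length less than $2k+1$;
\item[\rm(C2)] $w(Y)<(2k+1)|Y|$ for every non-empty $Y\subseteq B$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm-system}
Every sparse system has a colouring that agrees with the sets prescribed on its anchors.
\end{theorem}

This implies the first part of Theorem \ref{thm-main}. Regard every vertex of $G$ as a hub and every edge as a thread, of cost $2k$. Then (C2) says that $2k|E(G[Y])|<(2k+1)|Y|$ for all non-empty $Y$, which is the condition $\mad(G)<2+1/k$.

\medskip
\noindent{\bf Proof of Theorem \ref{thm-system}.}
We use induction on $|B|$. There is nothing to prove if $B=\emptyset$, so let $B\neq\emptyset$.

\begin{claim}
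We may assume that there is no closed thread.
\end{claim}

\begin{proof}
By (C1), a closed thread at a hub $v$ has even length $2p$. Let $D$ be given by Lemma \ref{lem-cycle}. Replace the closed thread by an anchored thread of length $2p$ at $v$, whose anchor is precoloured with $D$ and whose inner vertices all have the list $L(v)$. The hubs and the costs do not change, and no cycle is created. So the system is still sparse.

Along the new thread, starting at the anchor, the sets $X_i$ alternate between $D$ and $L(v)\setminus D$. Its slack is therefore $pe$. By Lemma \ref{lem-path}, any colouring of the new system gives $v$ a set $S$ with $|S\setminus D|\le pe$. By Lemma \ref{lem-cycle}, this set extends to the original closed thread.
\end{proof}

Each thread contains at most two hubs, and $w(B)<(2k+1)|B|$. Hence there is a hub $v$ whose threads $P_1,\dots,P_d$ satisfy
\begin{equation}\label{eq-light}
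w_1+\dots+w_d\le4k+1,\qquad\text{where } w_i=w(P_i).
\end{equation}
Let $\ell_i=\ell(P_i)$, and let $u_i$ be the other end of $P_i$. It is either an anchor or a hub other than $v$.

Call a pair $\{i,j\}$ of distinct indices \emph{critical} if $\ell_i+\ell_j<2k$, that is, if $w_i+w_j>2k+2$. By (C2) with $Y=\{v\}$, at least one of $u_i,u_j$ is then a hub. By \eqref{eq-light}, no two critical pairs are disjoint.

Define the \emph{reduced system} as follows. Delete $v$ and its threads, keeping the other hubs. For each critical pair $\{i,j\}$, add a new thread $P_{ij}$ that is a copy of $P_i$ followed by a copy of $P_j$. Its ends are $u_i$ and $u_j$, where an anchor is replaced by a new copy. All copied vertices, including the copy of $v$, keep their lists or prescribed sets. The thread $P_{ij}$ is closed if $u_i=u_j$. It has length less than $2k$ and cost $w_i+w_j-(2k+1)$.

\begin{claim}
The reduced system is sparse.
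\end{claim}

\begin{proof}
Sending each copy to its original defines a homomorphism from the reduced system to the original one. So (C1) is preserved.

Let $Y\subseteq B\setminus\{v\}$ be non-empty, and write $w'(Y)$ for its cost in the reduced system. Let $I$ be the set of indices $i$ such that $u_i$ is an anchor or lies in $Y$. Let $W$ be the total cost of the new threads $P_{ij}$ with $i,j\in I$. Then
$$w'(Y)=w(Y)+W\qquad\text{and}\qquad w(Y\cup\{v\})=w(Y)+\sum_{i\in I}w_i.$$
If $I$ contains no critical pair, then $W=0$ and (C2) holds for $Y$.

Otherwise the critical pairs in $I$ form a star or a triangle. Let $s$ be the sum of $w_i$ over the indices occurring in these pairs. For a star with centre $h$ and $q\ge1$ leaves,
$$W=s-(2k+1)+(q-1)\bigl(w_h-(2k+1)\bigr)\le s-(2k+1).$$
For a triangle, \eqref{eq-light} gives
$$W=2s-3(2k+1)\le s-(2k+1).$$
In both cases $w'(Y)\le w(Y\cup\{v\})-(2k+1)<(2k+1)|Y|$.
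\end{proof}

By induction the reduced system has a colouring. This colours the whole original system except $v$ and the inner vertices of $P_1,\dots,P_d$. In particular, every $u_i$ now carries a $b$-set. Apply Corollary \ref{cor-demand} to $P_i$, traversed from $u_i$ to $v$. We obtain $D_i\subseteq L(v)$ and an integer $x_i$ with
\begin{equation}\label{eq-demand}
x_i\le b-\lfloor\ell_i/2\rfloor e,\qquad \sigma_i:=|D_i|-x_i\ge\lceil\ell_i/2\rceil e.
\end{equation}
A $b$-set $S\subseteq L(v)$ extends to $P_i$ if and only if $|S\cap D_i|\ge x_i$. Indices with $x_i\le0$ impose no condition, and we discard them.

\begin{claim}
The remaining $D_i$ and $x_i$ satisfy {\rm(H1)--(H4)} with $\Omega=L(v)$ and $\beta=b$.
\end{claim}

\begin{proof}
Condition (H1) and the bound $\sigma_i\ge e$ follow from \eqref{eq-demand}.

For (H2), it suffices to find a $b$-set $S\subseteq L(v)$ that extends to both $P_i$ and $P_j$, since then
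$$|D_i\cap D_j|\ge|S\cap D_i|+|S\cap D_j|-b\ge x_i+x_j-b.$$
If $\{i,j\}$ is critical, take the set given to the copy of $v$ on $P_{ij}$. If not, join $P_i$ and $P_j$ into one path, treating $u_i$ and $u_j$ as distinct precoloured ends. This path has length at least $2k$, so its slack is at least $ke\ge b$. No damage exceeds $b$, so by Lemma \ref{lem-path} the path has a colouring. Take the set that it gives to $v$.

Now let $I$ be a set of $q\ge3$ indices. Costs are positive, so \eqref{eq-light} gives
$$\sum_{i\in I}\ell_i\ge q(2k+1)-(4k+1)=2k(q-2)+q-1.$$
Hence $\sum_{i\in I}\lfloor\ell_i/2\rfloor\ge k(q-2)-\frac12$. The left side is an integer, so it is at least $k(q-2)$. Also $\sum_{i\in I}\lceil\ell_i/2\rceil\ge k(q-2)+1$, because $q-1\ge2$. Using \eqref{eq-demand} and $ke\ge b$, we obtain
$$\sum_{i\in I}x_i\le qb-(q-2)ke\le2b,\qquad \sum_{i\in I}\sigma_i\ge(q-2)ke+e\ge(q-2)b+e.$$
This proves (H4), and it proves (H3) when at least three indices remain. With at most two indices, (H3) follows from (H1).
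\end{proof}

Lemma \ref{lem-key} now provides a set of at most $b$ colours meeting all the demands. Enlarge it to a $b$-subset of $L(v)$ and give it to $v$. It extends to every $P_i$, and the extensions are independent because the threads have no inner vertices in common. This proves Theorem \ref{thm-system}.
\hfill$\square$

\subsection{Proof of the second part of Theorem \ref{thm-main}}

Let $G$ be planar of girth at least $4k+2$, and let $H$ be a subgraph with $n\ge1$ vertices. If $H$ is a forest, it has fewer than $n$ edges. Otherwise Euler's formula gives
$$|E(H)|\le\frac{4k+2}{4k}(n-2).$$
So $\mad(G)<2+1/k$. By the first part, $G$ is $(a,b)$-choosable whenever $a/b\ge2+1/k$.

The converse is shown by series-parallel graphs, as in \cite{LZ}, and we give a construction for completeness. If $a<2b$, a single edge is not $(a,b)$-choosable. So let $a=2b+e$ with $0\le ke<b$.

Take two vertices $u,v$ with disjoint lists. For every pair of $b$-sets $A\subseteq L(u)$ and $S\subseteq L(v)$, join $u$ to $v$ by a new path $uv_1\dots v_{2k}v$. The resulting graph is planar and has girth $4k+2$. On the path belonging to $(A,S)$, put $X_0=A$ and $X_{2k}=S$. Let $X_1,\dots,X_{2k-1}$ be disjoint sets of new colours, of size $b+e$ for odd indices and $b$ for even indices. Set $L(v_i)=X_{i-1}\cup X_i$, a list of size $a$.

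The sets $X_i$ are then exactly those of Definition \ref{def-X}. The slack of the path is $ke$, while the damage of $S$ is $b>ke$. By Lemma \ref{lem-path}, no colouring gives $A$ to $u$ and $S$ to $v$. Every pair $(A,S)$ is excluded by its own path, so the graph is not $(a,b)$-choosable.
\hfill$\square$

\section{Proof of Lemma \ref{lem-key}}\label{sec-key}

We use induction on $\beta$, choosing the colours of $S$ one at a time. First we dispose of two easy situations.

If $\sum_i x_i\le\beta$, take any $x_i$ colours from each $D_i$. This covers $\beta=0$, where $d=0$ by (H1).

If some $x_i$ equals $\beta$, say $x_1=\beta$, then (H2) gives $|D_1\cap D_i|\ge x_i$ for $i\ge2$, and (H3) gives $\sum_{i\ge2}x_i\le\beta$. Take $x_i$ colours from $D_1\cap D_i$ for each $i\ge2$, and enlarge their union to a $\beta$-subset of $D_1$.

From now on we assume that
\begin{equation}\label{eq-assume}
\sum_{i=1}^d x_i>\beta\qquad\text{and}\qquad x_i<\beta\ \text{ for every } i.
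\end{equation}

\begin{claim}\label{cl-meet}
If $\sum_{i\in I}x_i>\beta$, then two of the sets $D_i$, $i\in I$, intersect.
\end{claim}

\begin{proof}
By (H1), $|I|\ge2$. If $|I|=2$, use (H2). If $|I|\ge3$, then (H4) gives
$$\sum_{i\in I}|D_i|=\sum_{i\in I}\sigma_i+\sum_{i\in I}x_i>b+e+\beta=|\Omega|.\qedhere$$
\end{proof}

Call a pair $\{i,j\}$ \emph{tight} if equality holds for it in (H2). A tight pair satisfies $x_i+x_j\ge\beta$. Call a colour \emph{good} if it lies in at least two of the sets $D_i$, and lies in $D_i\cup D_j$ for every tight pair $\{i,j\}$.

\begin{claim}\label{cl-good}
There is a good colour.
\end{claim}

\begin{proof}
If there is no tight pair, apply Claim \ref{cl-meet} to the set of all indices. Otherwise the tight pairs form a triangle, or form a star, or include two disjoint pairs.

\medskip\noindent
{\bf Case 1.} The tight pairs form a triangle, say on $\{1,2,3\}$.

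We have $x_1+x_2+x_3>\beta$. By Claim \ref{cl-meet}, some colour lies in two of $D_1,D_2,D_3$, and this colour is good.

\medskip\noindent
{\bf Case 2.} The tight pairs are $\{1,j\}$ for $j\in K$, where $q=|K|\ge1$.

If $D_1$ meets another of the sets, any common colour is good. So suppose that $D_1$ is disjoint from all the others. Then $x_1+x_j=\beta$ for every $j\in K$.

If $K=\{j\}$, then by \eqref{eq-assume} there is a third index $m$. Claim \ref{cl-meet}, applied to $\{1,j,m\}$, gives a colour in $D_j\cap D_m$. This colour is good.

Let $q\ge2$. For $j\in K$, the number of colours of $\Omega\setminus D_1$ that lie outside $D_j$ is
$$|\Omega|-|D_1|-|D_j|=b+e-\sigma_1-\sigma_j.$$
Applying (H4) to $K\cup\{1\}$, we see that the sum of these numbers over $j\in K$ is at most
$$q(b+e-\sigma_1)-\bigl((q-1)b+e-\sigma_1\bigr)=b+(q-1)(e-\sigma_1)\le b+e-\sigma_1.$$
The last step uses $\sigma_1\ge e$ and $q\ge2$. On the other hand,
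$$|\Omega\setminus D_1|=b+e-\sigma_1+(\beta-x_1)>b+e-\sigma_1.$$
So some colour lies in $D_j$ for every $j\in K$, and this colour is good.

\medskip\noindent
{\bf Case 3.} There are two disjoint tight pairs, say $\{1,2\}$ and $\{3,4\}$.

By (H3), we have $d=4$ and $x_1+x_2=x_3+x_4=\beta$. Tightness then gives $D_1\cap D_2=D_3\cap D_4=\emptyset$. A colour in $D_i\cap D_j$ is good provided that the pair complementary to $\{i,j\}$ is not tight.

If $x_i+x_j>\beta$ for some pair, then $D_i\cap D_j\ne\emptyset$ by (H2). The complementary pair has sum less than $\beta$, so it is not tight, and we are done.

Otherwise every pair has sum exactly $\beta$, and a pair is tight precisely when its two sets are disjoint. We are done if neither $\{1,3\}$ nor $\{2,4\}$ is tight, and also if neither $\{1,4\}$ nor $\{2,3\}$ is tight. In the remaining situation, one of the first two pairs and one of the last two pairs are tight. Together with $\{1,2\}$ or $\{3,4\}$ they form a triangle. This gives three pairwise disjoint sets whose demands sum to more than $\beta$, contradicting Claim \ref{cl-meet}.
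\end{proof}

Let $c$ be a good colour. Delete $c$ from $\Omega$ and from all the sets, and replace $\beta$ by $\beta-1$. Decrease $x_i$ by one for every $i$ such that $D_i$ contained $c$, and discard the indices for which $x_i$ becomes zero. We check the hypotheses for the new data.

Condition (H1) holds by \eqref{eq-assume}. Condition (H3) holds because $c$ lay in at least two sets. Condition (H4) holds because the numbers $\sigma_i$ have not changed. For (H2), consider a pair $\{i,j\}$.
\begin{itemize}
\item If $c$ lay in both sets, then both sides of (H2) decrease by one.
\item If $c$ lay in exactly one of them, then neither side changes.
\item If $c$ lay in neither, then the right side increases by one. The pair was not tight, so the inequality still holds.
\end{itemize}
By induction there is a set of at most $\beta-1$ colours that meets the new demands. Adding $c$ to it gives the required set $S$. This proves Lemma \ref{lem-key}, and with it Theorem \ref{thm-main}.
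\hfill$\square$

\end{document}
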